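# A short proof of the Cedó–Smoktunowicz–Vendramin theorem on left nilpotent skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedó, Smoktunowicz and Vendramin proved that a finite skew left brace with nilpotent additive group is left nilpotent if and only if its multiplicative group is nilpotent. We give a proof in which each direction takes one short argument. The only result quoted is that a finite group is nilpotent exactly when its Sylow subgroups are normal. The proof also shows that left nilpotency can be replaced by the one-variable condition $a*(a*(\cdots*a))=0$.

## 1. Statement

A *skew left brace* is a set $A$ with two group structures $(A,+)$ and $(A,\circ)$, not necessarily abelian, such that
$$a\circ(b+c)=a\circ b-a+a\circ c\qquad(a,b,c\in A).$$
The axiom says that each bijection $\lambda_a\colon b\mapsto -a+a\circ b$ is an automorphism of $(A,+)$. Since
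$$a\circ b=a+\lambda_a(b),$$
the two groups have the same identity $0$. Expanding both sides of $(a\circ b)\circ c=a\circ(b\circ c)$ gives $\lambda_{a\circ b}=\lambda_a\lambda_b$.

Put $a*b=\lambda_a(b)-b$. Let $A^1=A$, and let $A^{n+1}$ be the additive subgroup generated by all $a*x$ with $a\in A$ and $x\in A^n$. Following [3], we say that $A$ is

- *left nilpotent* if $A^n=0$ for some $n$;
- *left nil* if, for every $a\in A$, the sequence $a_1=a$, $a_{k+1}=a*a_k$ reaches $0$.

**Theorem.** *Let $A$ be a finite skew left brace such that $(A,+)$ is nilpotent. The following are equivalent:*

*(i) $A$ is left nilpotent;*

*(ii) $A$ is left nil;*

*(iii) $(A,\circ)$ is nilpotent.*

The equivalence (i)⇔(iii) is the theorem of Cedó, Smoktunowicz and Vendramin [3, Theorem 4.8], with exactly their hypotheses.

## 2. Earlier proofs, and what is new

For abelian $(A,+)$, Smoktunowicz proved (i)⇔(iii) in [9] and (ii)⇔(iii) in [10]. The latter proof uses divisibility properties of binomial coefficients, together with binomial expansions that rely on the commutativity of addition.

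For nilpotent $(A,+)$, the arguments known to me are the following.

- **Cedó, Smoktunowicz and Vendramin [3].** To prove (i)⇒(iii), they apply a theorem of P. Hall [6] to $(A,\circ)/\ker\lambda$. They then control $\ker\lambda$ by a double induction on words in $*$ and the additive commutator (Lemma 4.7). For the converse they decompose $A$ as a direct product of skew braces of prime-power order, and treat those separately.

- **Acri, Lutowski and Vendramin [1, §6].** This is the simplest earlier proof of the full equivalence that I know. Following Meng, Ballester-Bolinches and Esteban-Romero [7], it introduces left $p$-nilpotent skew braces. It shows that left nilpotency amounts to left $p$-nilpotency for all $p$ (Lemma 6.2 and Proposition 6.3). It then identifies left $p$-nilpotency, through an intermediate condition, with $p$-nilpotency of $(A,\circ)$ (Theorem 6.4). The prime-power case is imported from [3, Proposition 4.4].

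- **Ferrara, Trombetti, Invitti and Wagner [5, Theorem 5.13].** They show that an arbitrary skew brace is left nilpotent with nilpotent additive group if and only if its associated semidirect product is nilpotent. This gives (i)⇒(iii), even for infinite skew braces, which we do not consider here.

More recently, Ercan, Gül, Güloğlu and Kızmaz [4] developed the Sylow theory of all finite left nilpotent skew braces. They use Hall-type results on groups that stabilize a series.

**What is new.** The proof below uses neither Hall's theorem nor any quoted result on coprime action. It needs no auxiliary notion of $p$-nilpotency, no direct decomposition and no separate prime-power case. Two observations replace these.

1. The implication (ii)⇒(iii) can be proved one element at a time. If $a$ has multiplicative order $m$, then every $a_k$, *including $a$ itself*, has norm zero for the automorphism $\lambda_a$. Here the norm of $x$ means the sum of the $m$ elements $\lambda_a^i(x)$, $0\le i<m$, in a suitable order.

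2. The implication (iii)⇒(i) holds because an equivalence relation compatible with both group structures is automatically compatible with the multiplication of $(A,+)\rtimes(A,\circ)$.

To my knowledge, the sufficiency of (ii) is also new when $(A,+)$ is not abelian.

**What is borrowed.** The invariance of the additive Sylow subgroups, and the interpretation of $a*b$ as a commutator in the semidirect product, appear in [3]. Both are verified below. The telescoping sum is the classical norm computation that underlies coprime action. Expanding the multiplicative powers of a left nil element is an idea used in [10].

## 3. Proof of the theorem

We use one textbook fact [8, 5.2.4]: *a finite group is nilpotent if and only if, for every prime $p$, it has a normal (equivalently, unique) Sylow $p$-subgroup.*

Let $p$ be any prime and let $P$ be the Sylow $p$-subgroup of $(A,+)$. Every automorphism of $(A,+)$ preserves $P$, so
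$$a\circ P=a+\lambda_a(P)=a+P\qquad(a\in A).\tag{1}$$
Taking $a\in P$ shows that $P$ is closed under $\circ$. Hence $P$ is also a Sylow $p$-subgroup of $(A,\circ)$. Write $x\equiv y$ when $x+P=y+P$.

**(i)⇒(ii).** This holds because $a_k\in A^k$.

**(ii)⇒(iii).** Let $a$ be an element whose order $m$ in $(A,\circ)$ is a power of $p$. Put $f=\lambda_a$, so that $f^m=\mathrm{id}$. Iterating $a\circ x=a+f(x)$ gives
$$a_1+f(a_1)+\dots+f^{m-1}(a_1)=\underbrace{a\circ\dots\circ a}_{m}=0.\tag{2}$$
For $k\ge2$ we have $a_k=f(a_{k-1})-a_{k-1}$, so the following sum telescopes in the order written:
$$f^{m-1}(a_k)+\dots+f(a_k)+a_k=f^m(a_{k-1})-a_{k-1}=0.\tag{3}$$

Suppose that $k\geq 1$ and $a_{k+1}\equiv0$, that is, $f(a_k)\equiv a_k$. Since $f(P)=P$, we get $f^i(a_k)\equiv a_k$ for all $i$. Then (2) or (3) gives $ma_k\equiv0$. The order of $(A,+)/P$ is prime to $m$, so $a_k\equiv0$.

Some $a_k$ is $0$, so downward induction gives $a=a_1\in P$. Thus $P$ contains every $p$-element of $(A,\circ)$, and is its only Sylow $p$-subgroup. As $p$ was arbitrary, $(A,\circ)$ is nilpotent.

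**(iii)⇒(i).** Let $\Gamma=(A,+)\rtimes_\lambda(A,\circ)$. This is the set $A\times A$ with multiplication
$$(x,a)(y,b)=(x-a+a\circ y,\ a\circ b).$$
Now $P$ is normal in both groups of $A$, and by (1) it has the same cosets in both. So $\equiv$ is compatible with $+$, $-$ and $\circ$. Applied in both coordinates, it is therefore compatible with the multiplication of $\Gamma$. Hence the class $P\times P$ of the identity is a normal subgroup of $\Gamma$. It has order $|P|^2$, so it is a Sylow $p$-subgroup. As $p$ was arbitrary, $\Gamma$ is nilpotent.

With the convention $[g,h]=ghg^{-1}h^{-1}$, we have
$$[(0,a),(x,0)]=(\lambda_a(x),0)(-x,0)=(a*x,0).$$
By induction, $A^n\times\{0\}$ lies in the $n$-th term of the lower central series of $\Gamma$. Hence $A^n=0$ for large $n$. ∎

## 4. A remark on the hypothesis

The nilpotency of $(A,+)$ cannot be dropped. Take $(A,+)$ to be the symmetric group $S_3$.

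- With $a\circ b=a+b$ we have $A^2=0$, so (i) holds and (iii) fails.
- With $a\circ b=b+a$, as in [2, Example 2.4], we have $a*b=-a+b+a-b$. Then $a*a=0$ for all $a$, while $(A^n)_{n\ge1}$ is the lower central series of $S_3$. So (ii) holds, and both (i) and (iii) fail.
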